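# Ramsey interferometry of acceleration radiation to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact transition probability of an accelerated two-level atom coupled to co-propagating cavity modes. It holds at any coupling strength and for any number of modes, with the counter-rotating terms retained. In a spin-locked Ramsey interferometer it gives the fringe visibility in closed form. The signed visibilities of the two input states satisfy $\operatorname{artanh}V_--\operatorname{artanh}V_+=\hbar\Omega/2k_BT_U$, where $\Omega$ is the level splitting. The Unruh temperature $T_U$ can therefore be read off without knowing any property of the cavity. For a single mode we prove finite-time error bounds that decay exponentially with the proper time.

## I. Introduction

According to the Fulling-Davies-Unruh effect [1], a detector with constant proper acceleration $a$ finds the Minkowski vacuum to be thermal, with temperature $T_U=\hbar a/(2\pi k_Bc)$. Scully and co-workers [2,3] described the associated radiation as virtual transitions made real by the motion. They computed its probability for an atom in a cavity at leading order in the coupling. Costa, da Paz, Carvalho and Sampaio [4] placed such a cavity inside a Ramsey interferometer. Also at leading order, they predicted a visibility loss of about $10^{-5}$ at $a=5\times10^{17}\,\mathrm{m/s^2}$.

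Other proposals use geometric phases [5], or amplify the response through cavity resonances and superradiance [6], with two-level atoms treated perturbatively or by master equations. Non-perturbative solutions exist for oscillator detectors [7], gapless detectors [8] and pure dephasing [9]. The most recent Ramsey proposal [10] is of the last kind. There the atom makes no transitions, and the decay rate is the product of $T_U$ and a coupling factor that must be known independently. For an atom that does make transitions, thermalization has been proved for weak coupling and infinite time [11], and finite times have been studied at leading order [12]. We know of no closed-form result for such an atom at arbitrary coupling.

In this paper we give one for the co-propagating cavity model of Refs. [2,4]. Let $q$ be the probability that the atom is virtually excited in the initial atom-field ground state. We show that the acceleration leaves it really excited with probability

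$$
p=\frac{e^{qx}-1}{e^{x}-1},\qquad x=\frac{\hbar\Omega}{k_BT_U}=\frac{2\pi c\,\Omega}{a}. \tag{1}
$$

The Planck formula of Refs. [2,4] is the term linear in $q$. Equation (1) yields the exact visibility and a thermometer that is independent of the coupling. With the frequencies, coupling constants and acceleration of Ref. [4], the loss in our interferometer is $2\times10^{-3}$. At strong coupling it exceeds $10^{-1}$.

The starting point is that, in a null coordinate, the accelerated atom obeys a Landau-Zener-Coulomb equation. The idea of continuing such an equation around its pole is due to Sinitsyn [13], who derived constraints on the scattering amplitudes of finite matrix models and solved the two-state case. The use of antisymmetrized states to reach excited levels comes from Ref. [14]. A related exact result for a linearly swept qubit in a bath is Ref. [15]. Our Hamiltonian is unbounded, so we give an independent proof.

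Section II describes the model. In Sec. III we derive Eq. (1), extend it to a populated cavity and bound the finite-time corrections. Section IV treats the interferometer, Sec. V gives numbers and limitations, and Sec. VI concludes.

## II. The setup

An atom with levels $|g\rangle$ and $|e\rangle$ crosses a Ramsey zone $R_1$, a cavity $C$ in which it is accelerated along $z$, and a second zone $R_2$. As in Ref. [4], the trajectory is prescribed and the cavity modes travel in the direction of the acceleration. We allow any finite number of modes, with frequencies $\nu_k>0$ and real couplings $\lambda_k\ne0$. We set $\hbar=1$.

We change the scheme of Ref. [4] in two ways.

1. The classical dressing field is resonant and has constant strength $\kappa$ in the frame of the atom. In the rotating frame the dressed states are $|\pm\rangle=(|g\rangle\pm|e\rangle)/\sqrt2$, with splitting $\Omega=2\kappa$. This is the spin-locking configuration [16].
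2. The atom couples to the cavity through permanent dipole moments that are opposite in the two levels. The coupling operator is $\pi_x=|g\rangle\langle g|-|e\rangle\langle e|=|+\rangle\langle-|+|-\rangle\langle+|$.

Let $\Pi=|+\rangle\langle+|$ and $u=t-z/c$, and let $\eta$ be the rapidity. The evolution in proper time $\tau$ is generated by

$$
H(\tau)=\Omega\,\Pi+e^{-\eta}\,\pi_x\sum_k\lambda_k\left(\hat a_ke^{-i\nu_ku}+\hat a_k^\dagger e^{i\nu_ku}\right). \tag{2}
$$

The factor $e^{-\eta}$ is the Doppler transformation of the field amplitude [2-4]. Equation (2) defines the model, and no further approximation is made. It also describes an undriven atom with an ordinary transition dipole, if $|-\rangle$ and $|+\rangle$ are read as its bare levels and $\Omega$ as its transition frequency.

Since $du/d\tau=e^{-\eta}$, using $u$ as the time variable removes the Doppler factor from the coupling. In the Schrödinger picture for the field,

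$$
i\frac{d\psi}{du}=\left(H_f+\pi_xX+\Omega e^{\eta}\Pi\right)\psi, \tag{3}
$$

where $H_f=\sum_k\nu_k\hat a_k^\dagger\hat a_k$ and $X=\sum_k\lambda_k(\hat a_k+\hat a_k^\dagger)$. We consider the two trajectories

$$
e^{\eta}=K+\frac{c}{as},\qquad s=-u>0,\qquad K=0\ \text{or}\ 1. \tag{4}
$$

Their proper acceleration is $c\,d\eta/d\tau=a(1-Ke^{-\eta})^2$. For $K=0$ this is the hyperbola of Ref. [4], with $s=(c/a)e^{-a\tau/c}$. For $K=1$ the atom starts from rest and its acceleration rises smoothly to $a$. In both cases $s$ decreases to zero as $\tau\to\infty$, and Eq. (3) becomes

$$
\frac{d\psi}{ds}=i\left(A+\frac Bs\right)\psi,\qquad A=H_f+\pi_xX+K\Omega\,\Pi,\qquad B=\beta\,\Pi, \tag{5}
$$

with $\beta=c\Omega/a=x/2\pi$.

The operator $A$ is bounded below and has discrete spectrum. Both $A$ and $B$ conserve the parity $(1-2\Pi)(-1)^{\hat N}$, where $\hat N$ is the photon number. Let $|G_\mp\rangle$ be the lowest eigenstate of $A$ in the parity sector containing $|\mp\rangle|0\rangle$. Each is nondegenerate in its sector by the Perron-Frobenius theorem: after a choice of signs, the off-diagonal elements of $A$ are nonpositive and connect all number states. We write $q=\langle G_-|\Pi|G_-\rangle$.

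For $K=1$, $|G_-\rangle$ is the dressed vacuum of the atom at rest. For $K=0$ both states are explicit. With $|\alpha\rangle$ the coherent state of amplitudes $\alpha_k=\lambda_k/\nu_k$,

$$
|G_\mp\rangle=\frac{|g\rangle|{-\alpha}\rangle\mp|e\rangle|\alpha\rangle}{\sqrt2},\qquad
\langle G_\mp|\Pi|G_\mp\rangle=\frac{1\mp D}{2},\qquad D=e^{-2\sum_k\alpha_k^2}. \tag{6}
$$

These states arise from $|\mp\rangle|0\rangle$ when the coupling is turned on slowly, before the dressing field.

## III. The transition probability to all orders

We start the evolution (5) at $s=L$ and denote by $p_L$ the limit of $\|\Pi\psi(s)\|^2$ as $s\to0$. We first compute $p=\lim_{L\to\infty}p_L$. We work in one parity sector and subtract from $A$ its lowest eigenvalue there, so that $A\ge0$.

**Solutions at the end of the flight.** Write $A=A_1+\pi_xX$, where $A_1$ is diagonal in the number states and commutes with $B$. The substitution $\psi=s^{iB}e^{iA_1s}\chi$ gives $d\chi/ds=iZ(s)\chi$. Here $Z(s)$ is a finite sum of terms, each containing one ladder operator, one atomic flip and a coefficient

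$$
e^{\pm i\nu_ks}\,e^{\pm iK\Omega s}\,s^{\pm i\beta}.
$$

These coefficients are holomorphic and bounded on every half disc $0<|s|\le R$, $0\le\arg s\le\pi$.

Let $\chi(0)=\varphi$ contain at most $m$ photons. The $n$th term of the Dyson series for $\chi(s)$ contains at most $m+n$ photons. Its norm is at most

$$
\frac{C_R^{\,n}}{n!}\sqrt{\frac{(m+n)!}{m!}}\;\|\varphi\|
$$

for a constant $C_R$. The series therefore converges uniformly, even after applying $Ae^{iA_1s}$, which costs at most a constant to the power $m+n+1$. It defines a holomorphic solution $Y(s)\varphi$ of Eq. (5), with values in the domain of $A$, such that $s^{-iB}Y(s)\varphi\to\varphi$ as $s\to0$.

On the positive axis the generator is self-adjoint, so $Y(L)$ preserves the norm. Its adjoint is given by the series taken from $L$ back to $0$, which also preserves the norm. Hence $Y(L)$ extends to a unitary operator. On the negative axis $s^{iB}=|s|^{iB}e^{-\pi B}$, and the same argument shows that $Y(-L)e^{\pi B}$ is unitary.

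A state $\psi_{\rm in}$ at $s=L$ thus gives $p_L=\|\Pi\,Y(L)^\dagger\psi_{\rm in}\|^2$. Since $e^{2\pi B}=1+(e^x-1)\Pi$,

$$
1+(e^x-1)\,p_L=\langle\psi_{\rm in}|M_L|\psi_{\rm in}\rangle,\qquad M_L=Y(L)\,e^{2\pi B}\,Y(L)^\dagger . \tag{7}
$$

**Solutions on a large circle.** On $s=Le^{i\theta}$, Eq. (5) reads $d\psi/d\theta=-(sA+B)\psi$. Let $C_\pm$ be the propagators along the quarter circles from $\pm L$ to $iL$. Iterating Duhamel's formula gives

$$
C_\pm=\sum_{n\ge0}(\mp1)^n\!\int\! d\theta_1\cdots d\theta_n\;e^{iA(iL-s_n)}Be^{iA(s_n-s_{n-1})}B\cdots Be^{iA(s_1\mp L)} . \tag{8}
$$

The points $s_j=Le^{i\theta_j}$ are ordered along the arc, and the measure is positive.

On both arcs $\operatorname{Im}s$ increases. Because $A\ge0$, every exponential in Eq. (8) is a contraction, and the $n$th term has norm at most $(\pi\|B\|/2)^n/n!$. For distinct angles, the imaginary part of each difference tends to $+\infty$ with $L$. Each exponential and its adjoint then converge strongly to the projector $P_0$ on the kernel of $A$. Dominated convergence gives the strong limits

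$$
C_\pm^\dagger\;\longrightarrow\;P_0\,e^{\mp\pi B_0/2},\qquad B_0=P_0BP_0 . \tag{9}
$$

This step uses only that $A\ge0$ and that $B$ is bounded.

**Joining the two.** The solution at $iL$ can be reached along either arc, so $C_+Y(L)=C_-Y(-L)$. Multiply this equation on the right by $e^{\pi B}$, and then multiply each side by its adjoint. The unitary operator $Y(-L)e^{\pi B}$ drops out, leaving

$$
C_+M_LC_+^\dagger=C_-C_-^\dagger \tag{10}
$$

for every $L$.

Let $v$ be in the kernel of $A$, and take the expectation of Eq. (10) in the vector $e^{\pi B_0/2}v$. By Eq. (9), $C_+^\dagger$ maps this vector to $v$ in the limit, and $C_-^\dagger$ maps it to $e^{\pi B_0}v$. Since $\|M_L\|\le e^x$,

$$
\lim_{L\to\infty}\langle v|M_L|v\rangle=\langle v|e^{2\pi B_0}|v\rangle . \tag{11}
$$

For $v=G_-$ the right side is $e^{xq}$. Together with Eq. (7), this proves Eq. (1) for both trajectories.

The argument is unchanged for any finite-level atom with Hamiltonian $H_a$ and a coupling linear in the field. For a nondegenerate initial ground state it gives

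$$
\left\langle e^{H_a/k_BT_U}\right\rangle_{\rm final}=e^{\langle H_a\rangle_{\rm initial}/k_BT_U}.
$$

On the hyperbola we may also take $v=G_+$. With $q=(1-D)/2$, the probabilities of an upward and a downward transition are

$$
p_\uparrow=\frac{e^{xq}-1}{e^x-1},\qquad p_\downarrow=\frac{e^x-e^{x(1-q)}}{e^x-1}. \tag{12}
$$

They obey

$$
p_\downarrow=e^{x(1-q)}p_\uparrow,\qquad 1-p_\downarrow=e^{-xq}(1-p_\uparrow). \tag{13}
$$

As a check, take one weakly coupled mode, so that $q\simeq\lambda^2/\nu^2$. Then

$$
p_\uparrow\simeq\frac{2\pi\lambda^2c\,\Omega}{a\nu^2}\,\frac1{e^{2\pi c\Omega/a}-1},
$$

which is the long-time limit of the transition probability found in Ref. [4].

**A populated cavity.** Let $v$ be a normalized eigenvector of $A$ with any eigenvalue $E$, and let $P_E$ project on that eigenspace. Let $v_1,\dots,v_n$ be an orthonormal eigenbasis for all levels below $E$.

Equation (10) also holds for the antisymmetric tensor powers of its operators. The powers of $C_\pm$ are again of the form (8), with $A$ and $B$ replaced by the sums of their one-particle copies. Subtracting the new ground energy multiplies $C_+$ and $C_-$ by numbers of equal modulus, which cancel from Eq. (10). Hence Eq. (11) applies to each power.

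In the $n$th power the ground state is $v_1\wedge\dots\wedge v_n$. In the next power the ground space is $v_1\wedge\dots\wedge v_n\wedge\operatorname{ran}P_E$. On that space the compression of $B$ is $S+P_EBP_E$, where $S=\sum_j\langle v_j|B|v_j\rangle$.

Let $d_n$ be the determinant of the matrix elements of $M_L$ among $v_1,\dots,v_n$, and let $d_{n+1}$ be the determinant with $v$ included. Equation (11) gives

$$
d_n\to e^{2\pi S},\qquad d_{n+1}\to e^{2\pi S}\langle v|e^{2\pi P_EBP_E}|v\rangle .
$$

Since $M_L$ is positive, its Schur complement gives $d_{n+1}\le d_n\langle v|M_L|v\rangle$. Jensen's inequality then yields $\liminf\langle v|M_L|v\rangle\ge e^{2\pi\langle v|B|v\rangle}$.

We average over eigenvectors, using Fatou's lemma and Jensen's inequality again. Every initial density matrix $\rho$ that commutes with $A$ and with the parity satisfies

$$
\liminf_{L\to\infty}p_L\;\ge\;\frac{e^{x\operatorname{Tr}\rho\Pi}-1}{e^x-1}. \tag{14}
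$$

Thus Eq. (1), evaluated with the actual initial population, is a lower bound for all these states, including thermal ones.

**Finite-time corrections.** Take a single mode, with $\alpha=\lambda/\nu>0$. The initial state $G$ is $G_-$, or $G_+$ if $K=0$. We allow the following switching.

- For $s>L$, the factor $1/s$ in Eq. (5) is replaced by any nonincreasing function $r(s)$, with $0\le r\le1/s$, that vanishes for large $s$. For $K=0$ this is a ramp of the dressing field. For $K=1$ it is a gradual start of the motion.
- For $s<\epsilon$, where $\epsilon\le\min(L,1/\nu)$, the coupling is multiplied by any window with values in $[0,1]$.

For the entrance, let $\Delta$ be the gap above $G$ in its sector, and let $b=\langle G|B|G\rangle$. Let $\xi\perp G$ solve $A\xi=(B-b)G$, so that $\|\xi\|\le\beta\sqrt{q(1-q)}/\Delta$. The trial vector $\phi=e^{ib\int r\,ds}(G-r\xi)$ satisfies

$$
\phi'-i(A+rB)\phi=e^{ib\int r\,ds}\left[-r'+ir^2(B-b)\right]\xi .
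$$

The norm of the right side has integral at most $(1+\beta)\|\xi\|/L$ over $s\ge L$. Up to a phase, every allowed ramp therefore produces a state at $s=L$ within this distance of $G-\xi/L$. A sudden start at any $L'>L$ is an allowed ramp. Letting $L'\to\infty$, the entrance changes $\sqrt p$ by at most $2(1+\beta)\|\xi\|/L$.

For the exit, let $\psi$ be the solution with the ramp but without the window. By Duhamel's formula, the window changes the state by at most $\lambda\int_0^\epsilon\|(\hat a+\hat a^\dagger)\psi\|\,ds$.

To bound this, restore the original zero of energy, for which the eigenvalue of $G$ is nonpositive. Put $r=1/s$ for $s\le L$. Since $d\langle A+rB\rangle/ds=r'\langle B\rangle$, we have $\langle A+rB\rangle\le\beta/s$. Moreover,

$$
A+rB\ge\nu(\hat a+\alpha\pi_x)^\dagger(\hat a+\alpha\pi_x)-\nu\alpha^2 .
$$

Hence $\|\hat a\psi\|\le\alpha+\sqrt{\alpha^2+\beta}\le2\alpha+\sqrt\beta$ at $s=1/\nu$.

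The vector $\hat a\psi$ obeys

$$
(\hat a\psi)'=i(A+rB+\nu)\hat a\psi+i\lambda\pi_x\psi,
$$

so its norm changes at a rate of at most $\lambda$. It follows that $\|\hat a\psi\|\le3\alpha+\sqrt\beta$ for all $s\le1/\nu$. Finally, $\|(\hat a+\hat a^\dagger)\psi\|\le1+2\|\hat a\psi\|$.

Adding the two errors, the actual transition probability $\tilde p$ obeys

$$
\left|\sqrt{\tilde p}-\sqrt p\right|\le\frac{2\beta(1+\beta)\sqrt{q(1-q)}}{\Delta L}+\lambda\epsilon\left(1+6\alpha+2\sqrt\beta\right). \tag{15}
$$

On the hyperbola $\Delta=\nu$. If the coupling and the dressing field are fully on for $|\tau|\le T$, then $L=(c/a)e^{aT/c}$ and $\epsilon=(c/a)e^{-aT/c}$. Provided $\nu\epsilon\le1$,

$$
\left|\sqrt{\tilde p}-\sqrt p\right|\le\left[2(1+\beta)\frac\Omega\nu\sqrt{q(1-q)}+\frac{\lambda c}{a}\left(1+6\alpha+2\sqrt\beta\right)\right]e^{-aT/c}. \tag{16}
$$

This holds for both $p_\uparrow$ and $p_\downarrow$. The time needed for a given accuracy grows only logarithmically with the inverse accuracy.

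## IV. Ramsey interferometry

The $\pi/2$ pulse in $R_1$ prepares $|-\rangle$ or $|+\rangle$, depending on its phase. On entering the cavity this state becomes $|G_-\rangle$ or $|G_+\rangle$. Parity is conserved throughout, so in the final state $|-\rangle$ and $|+\rangle$ accompany orthogonal field states. Tracing out the field gives, for the lower input,

$$
\rho_A=(1-p_\uparrow)|-\rangle\langle-|+p_\uparrow|+\rangle\langle+| .
$$

The upper input gives the corresponding expression with $p_\downarrow$.

We now apply a phase shift $\Phi$ between $|g\rangle$ and $|e\rangle$, followed by the $\pi/2$ pulse in $R_2$. Measure $\Phi$ from the bright fringe of an unperturbed atom. The probability of detecting $|g\rangle$ is then

$$
P_g=\tfrac12\left(1+V_\mp\cos\Phi\right),\qquad V_-=1-2p_\uparrow,\qquad V_+=1-2p_\downarrow .
$$

The visibility is $|V_\mp|$, and a negative sign means an inverted fringe.

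For an inertial atom, Eq. (3) depends on $u$ only through the switching. The state $|-\rangle|0\rangle$ is the nondegenerate lowest level of its sector, and this level remains nondegenerate during the switching. By the adiabatic theorem, $V_-\to1$ for slow switching. For the accelerated atom, Eq. (15) holds however slow the switching is. The loss of visibility due to the acceleration is therefore

$$
\delta V=1-V_-=2\,\frac{e^{xq}-1}{e^x-1}. \tag{17}
$$

On the hyperbola $q<1/2$. No choice of modes or couplings can then give more than $\delta V=2/(e^{x/2}+1)$, and this value is approached as $D\to0$.

The usual estimate of the temperature from $p_\uparrow/p_\downarrow$ fails beyond leading order. By Eq. (13) it returns $2T_U/(1+D)$, which tends to $2T_U$ at strong coupling. However, dividing the two relations in Eq. (13) eliminates $q$:

$$
\frac{p_\uparrow}{1-p_\uparrow}=e^{-\hbar\Omega/k_BT_U}\,\frac{p_\downarrow}{1-p_\downarrow}.
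$$

Detailed balance thus holds exactly for the odds of the two transitions. In terms of the fringes,

$$
\boxed{\;\operatorname{artanh}V_--\operatorname{artanh}V_+=\frac{\hbar\Omega}{2k_BT_U}=\frac{\pi c\,\Omega}{a}\;} \tag{18}
$$

The couplings, the mode frequencies and the number of modes have all dropped out.

Equation (12) also constrains the ordinary Ramsey sequence for an undriven atom. The input is then $(|G_-\rangle+e^{i\gamma}|G_+\rangle)/\sqrt2$, and the visibility is $V=2|\langle\pi_-\rangle|$ with $\pi_-=|-\rangle\langle+|$.

Let $\Psi_\mp$ be the states evolved from $G_\mp$. Since $\pi_-$ changes the parity,

$$
V\le|\langle\Psi_-|\pi_-|\Psi_+\rangle|+|\langle\Psi_+|\pi_-|\Psi_-\rangle| .
$$

The Cauchy-Schwarz inequality and Eqs. (12) and (13) give, in the limit of a complete flight,

$$
V\le\sqrt{(1-p_\uparrow)(1-p_\downarrow)}+\sqrt{p_\uparrow p_\downarrow}
=\frac{\sinh\frac{x(1-q)}2+\sinh\frac{xq}2}{\sinh\frac x2}
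=\frac{\cosh(xD/4)}{\cosh(x/4)} . \tag{19}
$$

For this sequence we have a guaranteed loss at every coupling, but not an equality.

## V. Results and discussion

The table evaluates Eqs. (16) and (17) for one mode on the hyperbola. Frequencies are angular, in units of $10^6\,\mathrm{s^{-1}}$, and $c=3\times10^8\,\mathrm{m/s}$. All rows have $\beta=0.24$, or $x\simeq1.51$. The length is the extent $(c^2/a)[\cosh(aT/c)-1]$ of the trajectory for $|\tau|\le T$. It does not include the preparation or the switching.

| $a$ (m/s²) | $\lambda$ | $\nu$ | $\Omega$ | $T$ (ns) | Length (m) | $\delta V$, complete flight | Proved range at finite $T$ |
|---|---|---|---|---|---|---|---|
| $5\times10^{17}$ | 50 | 1000 | 400 | 1.0 | 0.31 | $2.14\times10^{-3}$ | $2.1\times10^{-4}$ to $6.1\times10^{-3}$ |
| $5\times10^{17}$ | 50 | 1000 | 400 | 1.8 | 1.6 | $2.14\times10^{-3}$ | $1.4\times10^{-3}$ to $3.0\times10^{-3}$ |
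| $1\times10^{17}$ | 50 | 100 | 80 | 9.0 | 8.2 | $0.196$ | $0.11$ to $0.31$ |

The first row uses the values of $a$, $\lambda$, $\nu$, $\kappa$ and $T$ in Ref. [4]. The guaranteed loss is about 20 times the estimate $10^{-5}$ obtained there, and the complete flight gives about 200 times that estimate. This gain is due to the different configuration, since the coupling is still weak. Without any dressing field, and with transition frequency $\Omega=\nu=10^9\,\mathrm{s^{-1}}$, Eq. (19) guarantees a loss of at least $3.4\times10^{-3}$ for the complete flight.

The third row has $\lambda/\nu=1/2$, where perturbation theory is no longer reliable. The complete flight gives $V_-=0.804$ and $V_+=0.341$. The ratio $p_\uparrow/p_\downarrow$ would overestimate $T_U$ by 24%, whereas Eq. (18) returns it exactly. The rapidity changes by only 6 during $|\tau|\le T$. For comparison, the strong dephasing in Ref. [10] is reported for $10^{15}\,\mathrm{m/s^2}$ acting for times up to a second, during which the rapidity changes by about $3\times10^6$.

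The results have the following limitations.

- **The motion is relativistic.** The Lorentz factor reaches 2.7 in the first row and 10 in the others. Scaling $a$ and all frequencies by a common factor leaves the visibilities unchanged, but the length grows as $1/a$. We do not claim a lower practical acceleration than the resonant schemes of Ref. [6], nor that the third row is attainable with present atomic beams.
- **The cavity is ideal.** Counter-propagating modes, transverse modes and mirror losses are absent from Eq. (2). Reference [17] examines the limits of few-mode descriptions.
- **The equalities require the dressed vacuum.** If the initial state is a mixture with weight $1-\delta$ on $G_\mp$, the probabilities can differ from Eq. (12) by at most $\delta$. Equation (14) needs no such condition.

Equation (3) also describes a qubit at rest whose splitting is swept as $1/s$. Equations (1) and (18) can therefore be tested in a strongly coupled circuit, although that would be a simulation of the acceleration.

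## VI. Conclusions

Reference [4] estimated the effect of acceleration radiation on Ramsey fringes at leading order in the coupling. For co-propagating modes we have replaced that estimate by an exact law, Eq. (1), in which the cavity enters only through the initial virtual population. The law holds for uniform acceleration and for an atom that starts from rest, and it becomes a lower bound for stationary excited states. In a spin-locked interferometer it gives the visibility in closed form, with finite-time errors that are exponentially small for a single mode. On the hyperbola, two such visibilities determine the Unruh temperature at any coupling strength.
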